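\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gfrac}[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\newcommand{\MeijerG}[5]{G^{#1}_{#2}\left(\left.\gfrac{#3}{#4}\right\rvert{#5}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Kernels for sums and products of random matrices\\ from the deletion of one row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claeys, Kuijlaars and Wang found how the correlation kernel of a polynomial ensemble changes when the underlying matrix is multiplied by a Ginibre or truncated unitary matrix, or when a GUE matrix is added. They also determined which products of truncated unitary matrices have determinantal squared singular values. We give a short proof of all these theorems, including the joint densities on which they rest. It uses one $n$-dimensional change of variables and no group integral. The computation is phrased as an identity for smooth test functions that holds at every matrix. The theorem on truncated unitary matrices follows by evaluating this identity at the unit matrix, where its hypothesis becomes the condition that certain rational functions vanish at infinity.
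\end{abstract}

\section{Introduction}

The squared singular values of many products of complex random matrices form determinantal point processes \cite{AIK,KKS,KS}. The reason is that multiplication by a Ginibre or truncated unitary matrix preserves the class of polynomial ensembles. Claeys, Kuijlaars and Wang \cite{CKW} gave double contour integrals for the effect of these two operations, and of the addition of a GUE matrix, on the correlation kernel. Their paper culminates in a necessary and sufficient condition for a product of truncated unitary matrices to give a determinantal process, with explicit formulas for that process.

The proofs in \cite{CKW} start from three separately established joint densities. Those for the GUE \cite{BH} and Ginibre \cite{KS} cases come from the Harish-Chandra--Itzykson--Zuber integral, and the third is the main theorem of \cite{KKS}. For the final result, the initial ensemble is degenerated to an ensemble of Dirac masses. The masses are then merged, which requires a regularity analysis of an iterated Mellin convolution, and the kernel is computed by an argument from \cite{KKS}.

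Two other routes to the transformation formulas are known. One uses spherical functions and their explicit determinantal form, and it applies to a wider class of random matrices \cite{Kieburg,KK,KR}. Kernels for the related ensembles of derivative type are studied in \cite{CZ}. The other route, which is the closest to ours, is due to Kuijlaars \cite[Section 4]{Kuijlaars}. He removes one row at a time, using a confluent limit of Baryshnikov's corner density \cite{Baryshnikov}, and he notes that the Ginibre case is a limit of the truncated case. Products of truncations have also been studied through Schur and Macdonald processes \cite{AS,BGS}, where the determinantal formulas are obtained when the first factor already has a non-degenerate spectrum.

We also remove one row at a time, but we follow the averages of a family of bounded continuous functions in place of densities. These functions make sense at repeated eigenvalues, pass to weak limits, and recognize polynomial ensembles. As a result, one elementary computation gives all three transformations, and the final theorem needs no degeneration and no regularity analysis. The theorems are those of \cite{CKW}; our contribution is the proof. The origin of its ingredients is recorded in Remark \ref{rmk:credit}.

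\medskip

All determinants below have size $n$. Subscripts of points run over $1,\dots,n$, and subscripts of functions over $0,\dots,n-1$. We write $\Delta(x)=\prod_{j<k}(x_k-x_j)$ and $\langle g,f\rangle=\int_{\R}g(x)f(x)\,dx$. The \emph{polynomial ensemble} with functions $f_0,\dots,f_{n-1}$ is a probability density on $\R^n$ of the form
\begin{equation}\label{eq:PE}
 \frac{1}{Z_n}\,\Delta(x)\det[f_k(x_j)].
\end{equation}
The $f_k$ have finite absolute moments up to order $n-1$, and up to order $n$ whenever the average characteristic polynomial is discussed. Andr\'eief's formula
\begin{equation}\label{eq:Andreief}
 \int_{\R^n}\det[g_k(x_j)]\det[f_k(x_j)]\,dx=n!\,\det[\langle g_j,f_k\rangle]
\end{equation}
shows that $Z_n=n!\det[\langle x^j,f_k\rangle]$.

A \emph{biorthogonal system} consists of polynomials $p_k$ of degree $k$ and functions $q_k$ in the span of $f_0,\dots,f_{n-1}$ such that $\langle p_j,q_k\rangle=\delta_{j,k}$. We use two standard facts, see \cite{Borodin} and \cite[Section 1]{Kuijlaars}. First, \eqref{eq:PE} is determinantal with kernel $k_n(x,y)=\sum_{k=0}^{n-1}p_k(x)q_k(y)$. Second, the average characteristic polynomial $p_n(x)=\E\prod_j(x-x_j)$ is the unique monic polynomial of degree $n$ orthogonal to all the $f_k$. As in \cite{CKW}, the word \emph{determinantal} refers to correlation functions with respect to Lebesgue measure.

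\begin{assumption}\label{ass:initial}
The points of the ensemble \eqref{eq:PE} are either the eigenvalues of a random $n\times n$ Hermitian matrix $M$, or the eigenvalues of $X^*X$ for a random $(n+\nu_0)\times n$ matrix $X$, where $\nu_0\ge0$. In both cases $p_k$, $q_k$, $k_n$ and $p_n$ are as above.
\end{assumption}

\section{Statement of main results}

\subsection{Addition of a GUE matrix}

Let $H$ be an $n\times n$ GUE matrix, with density proportional to $e^{-\operatorname{Tr}H^2/2}$, and put
\[
 \cW f(y)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty} f(t)\,e^{-\frac12(y-t)^2}dt .
\]
The first result combines Theorems 2.1 and 2.3 of \cite{CKW}.

\begin{theorem}\label{thm:sum}
Let $M$ satisfy Assumption \ref{ass:initial} and be independent of $H$. The eigenvalues of $H+M$ follow the polynomial ensemble with functions $F_k=\cW f_k$. Moreover,
\begin{enumerate}[label=(\alph*)]
\item a biorthogonal system is
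\begin{equation}\label{eq:Psum}
 P_k(x)=\frac1{\sqrt{2\pi}\,i}\int_{-i\infty}^{i\infty}p_k(s)\,e^{\frac12(x-s)^2}ds,\qquad Q_k=\cW q_k;
\end{equation}
\item the correlation kernel is
\[
 K_n(x,y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}ds\int_{-\infty}^{\infty}dt\;k_n(s,t)\,e^{\frac12((x-s)^2-(y-t)^2)};
\]
\item the average characteristic polynomial is $P_n$, defined by \eqref{eq:Psum}.
\end{enumerate}
\end{theorem}

\subsection{Multiplication with Ginibre and truncated unitary matrices}

We allow any number of factors, of either type.

\begin{assumption}\label{ass:factors}
Let $\nu_0,\dots,\nu_r$ be non-negative integers and $S=S_r\cdots S_1$. The factors are independent, $S_l$ has size $(n+\nu_l)\times(n+\nu_{l-1})$, and it is one of the following:
\begin{enumerate}[label=(\roman*)]
\item a Ginibre matrix, with independent standard complex Gaussian entries, in which case we put $\varphi_l(t)=t^{\nu_l}e^{-t}$ for $t>0$;
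\item the upper left block of a Haar unitary matrix of size $m_l=n+\nu_l+\mu_l\ge n+\nu_{l-1}$, with $\mu_l\ge1$, in which case we put $\varphi_l(t)=t^{\nu_l}(1-t)^{\mu_l-1}/(\mu_l-1)!$ for $0<t<1$, and $\varphi_l(t)=0$ for $t\ge1$.
\end{enumerate}
\end{assumption}

With the Mellin convolution $(\varphi*f)(y)=\int_0^\infty\varphi(t)f(y/t)\,dt/t$, we define
\[
 \varphi=\varphi_r*\dots*\varphi_1,\qquad b_j^{-1}=\int_0^\infty t^j\varphi(t)\,dt .
\]
Let $\psi$ be any Laurent series that converges in an annulus and in which $s^j$ has coefficient $b_j$ for $0\le j\le n$. Let $\Sigma$ go once around the origin in that annulus, in the positive direction.

\begin{theorem}\label{thm:product}
Let $X$ and $S$ be independent and satisfy Assumptions \ref{ass:initial} and \ref{ass:factors}. The squared singular values of $SX$ follow the polynomial ensemble on $[0,\infty)$ with functions $F_k=\varphi*f_k$. Moreover,
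\begin{enumerate}[label=(\alph*)]
\item a biorthogonal system is
\begin{equation}\label{eq:Pprod}
 P_k(x)=\frac1{2\pi i}\oint_\Sigma\psi(s)\,p_k\Big(\frac xs\Big)\frac{ds}s,\qquad Q_k=\varphi*q_k;
\end{equation}
\item the correlation kernel is
\[
 K_n(x,y)=\frac1{2\pi i}\oint_\Sigma\frac{ds}s\int_0^\infty\frac{dt}t\;\psi(s)\varphi(t)\,k_n\Big(\frac xs,\frac yt\Big);
\]
\item the average characteristic polynomial is $P_n/b_n$, with $P_n$ defined by \eqref{eq:Pprod}.
\end{enumerate}
\end{theorem}

\begin{rmk}
For one Ginibre factor, $b_j=1/(j+\nu)!$ and we may take $\psi(s)=s^{-\nu}e^s$. For one truncation, $b_j=(j+\nu+\mu)!/(j+\nu)!$ and we may take $\psi(s)=\mu!\,s^{-\nu}(1-s)^{-\mu-1}$ on $0<|s|<1$. These choices give Propositions 2.7 and 2.11 and Theorems 2.8 and 2.12 of \cite{CKW}. In the last of these, $P_k$ is divided and $Q_k$ multiplied by $(\mu-1)!$. For $r$ factors of the same type, $\varphi$ and $\psi(s)=\sum_{j\ge0}b_js^j$ are the Meijer G-functions in Corollaries 2.16 and 2.18 of \cite{CKW}.
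\end{rmk}

We prove Theorems \ref{thm:sum} and \ref{thm:product} together in Section \ref{sec:transform}.

\subsection{Products of truncated unitary matrices}

Suppose now that $\nu_0=0$ and that all factors are truncations. Then $b_j=b(j)$, where
\[
 b(s)=\prod_{l=1}^r\frac{\Gamma(s+1+\nu_l+\mu_l)}{\Gamma(s+1+\nu_l)}
\]
is a polynomial of degree $d=\mu_1+\dots+\mu_r$ whose zeros are negative integers. With $\mu_0=-n$, put
\[
 R(s)=\frac{s(s-1)\cdots(s-n+1)}{b(s)}=\prod_{l=0}^r\frac{\Gamma(s+1+\nu_l)}{\Gamma(s+1+\nu_l+\mu_l)} .
\]
Let $C$ be a positively oriented Hankel contour around $(-\infty,-1]$ in the left half-plane. Let $\gamma$ be a positively oriented simple closed contour around $[0,n]$ that is disjoint from $C$. The following is Theorem 2.19 of \cite{CKW}.

\begin{theorem}\label{thm:trunc}
Let $S$ satisfy Assumption \ref{ass:factors}, with $\nu_0=0$ and all factors of type \textup{(ii)}. The squared singular values of $S$ form a determinantal point process if and only if
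\begin{equation}\label{eq:condition}
 n\le d=\mu_1+\dots+\mu_r .
\end{equation}
If $n>d$, then $1$ is a singular value of multiplicity at least $n-d$. If $n\le d$, the process is a polynomial ensemble on $[0,1]$ with biorthogonal system
\begin{align}
 P_k(x)&=\sum_{j=0}^k(-1)^{k-j}\binom kj b(j)x^j=\frac{k!}{2\pi i}\oint_\gamma\frac{b(t)\,x^t\,dt}{t(t-1)\cdots(t-k)},\label{eq:Ptrunc}\\
 Q_k(y)&=\frac1{2\pi i}\int_C\binom sk\frac{y^{-s-1}}{b(s)}\,ds,\label{eq:Qtrunc}
\end{align}
and correlation kernel
\begin{align}
 K_n(x,y)&=\frac1{(2\pi i)^2}\int_Cds\oint_\gamma dt\;\frac{R(s)}{R(t)}\,\frac{x^ty^{-s-1}}{s-t}\label{eq:K1}\\
 &=-\int_0^1\left(\frac1{2\pi i}\oint_\gamma\frac{(ux)^t}{R(t)}\,dt\right)\left(\frac1{2\pi i}\int_CR(s)(uy)^{-s-1}ds\right)du,\label{eq:K2}
\end{align}
for $0<x,y<1$.
\end{theorem}

We prove Theorem \ref{thm:trunc} in Section \ref{sec:trunc}.

\begin{rmk}
In \cite{CKW,KKS} the single contour integrals are written as Meijer G-functions, which in this setting are defined by
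\begin{align*}
 \MeijerG{0,r+1}{r+1,r+1}{-a_0,\dots,-a_r}{-c_0,\dots,-c_r}{x}&=\frac1{2\pi i}\oint_\gamma\prod_{l=0}^r\frac{\Gamma(t+1+a_l)}{\Gamma(t+1+c_l)}\,x^t\,dt,\\
 \MeijerG{r+1,0}{r+1,r+1}{a_0,\dots,a_r}{c_0,\dots,c_r}{y}&=\frac1{2\pi i}\int_C\prod_{l=0}^r\frac{\Gamma(s+1+c_l)}{\Gamma(s+1+a_l)}\,y^{-s-1}ds .
\end{align*}
Take $c_l=\nu_l$ for all $l$, and $a_l=\nu_l+\mu_l$ for $l\ge1$. Then $P_k/k!$ is the first function with $a_0=-k-1$, and $k!\,Q_k$ is the second with $a_0=-k$. The two factors in \eqref{eq:K2} are obtained with $a_0=-n$.
\end{rmk}

\subsection{A common identity}\label{sec:common}

A \emph{test function} is a smooth function on $\R$ that is bounded together with each of its derivatives. For a tuple $g=(g_0,\dots,g_{n-1})$ of test functions and a Hermitian matrix $A$ with distinct eigenvalues $a_1,\dots,a_n$, let
\begin{equation}\label{eq:Phi}
 \Phi_g(A)=\frac{\det[g_k(a_j)]}{\Delta(a)}=\det\big[\,g_k[a_1,\dots,a_j]\,\big].
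\end{equation}
The second expression contains divided differences and follows from Newton's interpolation formula. By the Hermite--Genocchi formula \cite{deBoor}, $g_k[a_1,\dots,a_j]$ is the average of $g_k^{(j-1)}(t_1a_1+\dots+t_ja_j)/(j-1)!$ over all convex weights $t_1,\dots,t_j$. Hence $\Phi_g$ extends to a \emph{bounded continuous} function of all Hermitian matrices, and
\begin{equation}\label{eq:PhiI}
 \Phi_g(I)=\det\big[g_j^{(k)}(1)/k!\big]_{j,k=0}^{n-1}.
\end{equation}
Finally, put
\[
 \cA h(x)=\int_0^\infty h(xt)\varphi(t)\,dt,\qquad\text{so that}\quad \cA x^j=x^j/b_j .
\]
Both $\cA$ and $\cW$ map test functions to test functions, and they act on tuples entry by entry. The three theorems are consequences of two lemmas.

\begin{lemma}\label{lem:identity}
Let $S$ satisfy Assumption \ref{ass:factors}. For every deterministic $(n+\nu_0)\times n$ matrix $X$, every deterministic Hermitian matrix $M$, and all test functions,
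\begin{align}
 \E\,\Phi_g(X^*S^*SX)&=b_0\cdots b_{n-1}\,\Phi_{\cA g}(X^*X),\label{eq:mult}\\
 \E\,\Phi_g(M+H)&=\Phi_{\cW g}(M).\label{eq:add}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:recognize}
Let $F_0,\dots,F_{n-1}$ have finite absolute moments up to order $n-1$, and suppose that $D=\det[\langle x^j,F_k\rangle]\neq0$. The eigenvalues of a random Hermitian matrix $B$ follow the polynomial ensemble with functions $F_k$ if and only if, for all test functions,
\begin{equation}\label{eq:recognize}
 \E\,\Phi_g(B)=D^{-1}\det[\langle g_j,F_k\rangle].
\end{equation}
\end{lemma}

\begin{rmk}\label{rmk:credit}
The change of variables in Section \ref{sec:row} is that of Dixon \cite{Dixon} and Anderson \cite{Anderson}. The density it produces is known \cite{AS,FR,Kuijlaars}, and we derive it directly. The passage from truncations to Ginibre matrices is noted in \cite{KKS,Kuijlaars}, and the passage from Wishart matrices to the GUE is classical. For powers and exponentials $g_k$, the functions $\Phi_g$ are multiples of spherical functions, and \eqref{eq:mult} and \eqref{eq:add} correspond to the factorizations used in \cite{KK,KR}. Divided differences enter the related problem of matrix corners in \cite{Olshanski}. The duality argument for $P_k$ and $Q_k$ in Section \ref{sec:transform} and the dimension count in Section \ref{sec:necessity} are short forms of arguments in \cite{CKW}. What we add is the use of arbitrary smooth test functions through Lemmas \ref{lem:identity} and \ref{lem:recognize}, and the resulting direct proof of Theorem \ref{thm:trunc}.
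\end{rmk}

\subsection*{Outline}

Section \ref{sec:identity} contains the proof of Lemma \ref{lem:identity}. In Section \ref{sec:ensembles} we prove Lemma \ref{lem:recognize} and deduce Theorems \ref{thm:sum} and \ref{thm:product}. Theorem \ref{thm:trunc} is proved in Section \ref{sec:trunc}. It uses only Sections \ref{sec:row}, \ref{sec:rows} and \ref{sec:recognize}.

\section{Proof of Lemma \ref{lem:identity}}\label{sec:identity}

Both sides of \eqref{eq:mult} and \eqref{eq:add} are continuous in $X$ and $M$. It is therefore enough to treat the case where $M$ has distinct eigenvalues and $X^*X$ has eigenvalues $0<a_1<\dots<a_n$. It is also enough to prove \eqref{eq:mult} for a single factor. Indeed, we may then apply it to $S_r,\dots,S_1$ in turn, conditioning each time on the remaining factors. Under Mellin convolution the operators $\cA$ compose and the moments $b_j^{-1}$ multiply.

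\subsection{Deleting one row}\label{sec:row}

Let $\alpha\ge0$ be an integer, let $X$ have $n+\alpha+1$ rows, and let $v$ be a uniformly distributed unit vector in $\mathbb C^{n+\alpha+1}$. We claim that
\begin{equation}\label{eq:row}
 \E\,\Phi_g\big(X^*(I-vv^*)X\big)=\frac{(n+\alpha)!}{\alpha!}\,\Phi_{J_\alpha g}(X^*X),
 \qquad J_\alpha h(x)=\int_0^1h(xt)\,t^\alpha dt .
\end{equation}
By continuity we again assume $0<a_1<\dots<a_n$. By the singular value decomposition, we may take $X$ to be $\diag(\sqrt{a_1},\dots,\sqrt{a_n})$ followed by zero rows. The squared moduli of the entries of $v$ are uniform on a simplex. Hence $w_j=|v_j|^2$, $j=1,\dots,n$, have joint density
\[
 \frac{(n+\alpha)!}{\alpha!}\,w_0^\alpha\qquad\text{on the set where } w_1,\dots,w_n>0,\quad w_0:=1-\sum_{j=1}^n w_j>0 .
\]
The determinant formula for a rank one perturbation shows that the eigenvalues $y_1\le\dots\le y_n$ of $X^*(I-vv^*)X$ satisfy
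\begin{equation}\label{eq:secular}
 \prod_{j=1}^n\frac{z-y_j}{z-a_j}=1+\sum_{j=1}^n\frac{a_jw_j}{z-a_j}.
\end{equation}
Setting $z=0$ and taking residues, we get
\begin{equation}\label{eq:weights}
 w_0=\prod_{j=1}^n\frac{y_j}{a_j},\qquad w_j=\frac{\prod_k(a_j-y_k)}{a_j\prod_{k\ne j}(a_j-a_k)} .
\end{equation}
Put $a_0=0$. The right-hand side of \eqref{eq:secular} changes sign on each interval $(a_{j-1},a_j)$, so $a_{j-1}<y_j<a_j$. Conversely, these inequalities make all the numbers \eqref{eq:weights} positive. Thus $w\mapsto y$ is a bijection from the open simplex onto the box $\prod_j(a_{j-1},a_j)$.

The map from $y$ to the coefficients of $\prod_k(z-y_k)$ has Jacobian $\pm\Delta(y)$. The map from these coefficients to the values at $a_1,\dots,a_n$ has Jacobian $\pm\Delta(a)$. The denominators of $w_1,\dots,w_n$ in \eqref{eq:weights} have product $\pm\Delta(a)^2\prod_ja_j$. Therefore $y$ has density
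\[
 \frac{(n+\alpha)!}{\alpha!}\,\frac{\Delta(y)}{\Delta(a)}\prod_{j=1}^n\frac{y_j^\alpha}{a_j^{\alpha+1}}
\]
on the box. When we integrate \eqref{eq:Phi} against this density, $\Delta(y)$ cancels and the variables separate:
\[
 \E\,\Phi_g\big(X^*(I-vv^*)X\big)=\frac{(n+\alpha)!}{\alpha!\,\Delta(a)\prod_ja_j^{\alpha+1}}\,
 \det\left[\int_{a_{j-1}}^{a_j}g_k(y)\,y^\alpha dy\right].
\]
Adding to each row the preceding rows changes the lower limits to $0$. The entries then become $a_j^{\alpha+1}J_\alpha g_k(a_j)$, and \eqref{eq:row} follows.

\subsection{Truncated unitary matrices}\label{sec:rows}

Let $S=T$ be a truncation, with $n+\nu$ rows, of a Haar unitary matrix $U$ of size $m=n+\nu+\mu$. Append zero rows to $X$ to obtain an $m\times n$ matrix $\widehat X$, and let $X_N$ consist of the first $N$ rows of $U\widehat X$. Then $X_m^*X_m=X^*X$ and $X_{n+\nu}=TX$.

The law of $X_N$ is invariant under left multiplication by $N\times N$ unitary matrices. So $X_{N-1}^*X_{N-1}$ has the law of $X_N^*(I-vv^*)X_N$, where $v$ is an independent uniform unit vector in $\mathbb C^N$. Applying \eqref{eq:row} for $\alpha=\nu,\dots,\nu+\mu-1$ gives \eqref{eq:mult}, with the Mellin convolution of the weights $t^\alpha$ on $(0,1)$ in place of $\varphi$. The constant is the correct one because $(n+\alpha)!/\alpha!=\prod_{j=0}^{n-1}(j+\alpha+1)$.

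This convolution is supported on $[0,1]$ and its $j$th moment is
\[
 \prod_{\alpha=\nu}^{\nu+\mu-1}\frac1{j+\alpha+1}=\frac{(j+\nu)!}{(j+\nu+\mu)!}.
\]
By the Beta integral these are the moments of $\varphi(t)=t^\nu(1-t)^{\mu-1}/(\mu-1)!$, so the two weights coincide.

\subsection{Ginibre matrices}

The right-hand side of \eqref{eq:mult} equals $\det[\cA g_k(a_j)]/\det[\cA e_k(a_j)]$, where $e_k(x)=x^k$. Replacing $X$ by $\sqrt c\,X$, we see that \eqref{eq:mult} remains true if $S$ is replaced by $\sqrt c\,S$ and $\varphi(t)$ by any positive multiple of $\varphi(t/c)$. In particular, it holds for $\sqrt m\,T$ with the weight $t^\nu(1-t/m)^{m-n-\nu-1}$ on $(0,m)$.

Let $m\to\infty$ with the size of $T$ fixed. The weight tends to $t^\nu e^{-t}$ and is eventually dominated by $t^\nu e^{-t/2}$, so the right-hand side converges to the one required. On the left, $\sqrt m\,T$ tends in law to a Ginibre matrix. To see this, realize the first $n+\nu_0$ columns of $U$ as $Z(Z^*Z)^{-1/2}$, with $Z$ a Ginibre matrix of size $m\times(n+\nu_0)$, and note that $Z^*Z/m\to I$. Since $\Phi_g$ is bounded and continuous, \eqref{eq:mult} follows.

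\subsection{GUE matrices}

Let $G$ be an $N\times n$ Ginibre matrix and put $\varepsilon=N^{-1/2}$. Write $G^*G/N=I+\varepsilon H_N$. By the central limit theorem, $H_N\to H$ in law. The weight belonging to $S=\varepsilon G$ may be taken to be the density of a random variable $\tau$, where $N\tau$ has the Gamma distribution with shape $N-n+1$. As $N\to\infty$, we have $\E\tau^j\to1$ for each $j$, and $(\tau-1)/\varepsilon$ tends in law to a standard normal variable.

For large $N$ let $X=(I+\varepsilon M)^{1/2}$, so that $X^*S^*SX=I+\varepsilon(M+XH_NX)$. Apply \eqref{eq:mult} to the test functions $g_k((x-1)/\varepsilon)$. Cancelling $\varepsilon^{-n(n-1)/2}$ on both sides gives
\[
 \E\,\Phi_g(M+XH_NX)=\frac{\Phi_h(M)}{\prod_{j=0}^{n-1}\E\tau^j},\qquad
 h_k(x)=\E\,g_k\Big(\tau x+\frac{\tau-1}{\varepsilon}\Big).
\]
Now $X\to I$ and $h_k\to\cW g_k$ pointwise. Since $M$ has distinct eigenvalues, the limit is \eqref{eq:add}. \qed

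\section{Transformation of polynomial ensembles}\label{sec:ensembles}

\subsection{Proof of Lemma \ref{lem:recognize}}\label{sec:recognize}

For a polynomial ensemble, \eqref{eq:recognize} is Andr\'eief's formula \eqref{eq:Andreief}.

Conversely, assume \eqref{eq:recognize}, and let $y_1\le\dots\le y_n$ be the eigenvalues of $B$. Take disjoint open intervals $I_1<\dots<I_n$, and let $g_{j-1}$ have compact support in $I_j$. If some $I_j$ contains no eigenvalue, then all divided differences of $g_{j-1}$ in \eqref{eq:Phi} vanish, and $\Phi_g(B)=0$. Otherwise $y\in I_1\times\dots\times I_n$, and $\Phi_g(B)=\prod_jg_{j-1}(y_j)/\Delta(y)$. Thus \eqref{eq:recognize} reads
\[
 \E\left[\frac{\prod_jg_{j-1}(y_j)}{\Delta(y)};\ y\in I_1\times\dots\times I_n\right]
 =\frac1D\int_{\R^n}\prod_jg_{j-1}(y_j)\,\det[F_k(y_j)]\,dy .
\]
It follows that $y$ has density $D^{-1}\Delta(y)\det[F_k(y_j)]$ on every such box, and hence on the set $\{y_1<\dots<y_n\}$. By \eqref{eq:Andreief} this density has total mass $1$, so coinciding eigenvalues have probability zero. \qed

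\subsection{Proof of Theorems \ref{thm:sum} and \ref{thm:product}}\label{sec:transform}

For Theorem \ref{thm:sum}, let $B=M+H$, $\cB=\cW$, $\cB'f=\cW f$ and $b_j=1$. For Theorem \ref{thm:product}, let $B=X^*S^*SX$, $\cB=\cA$ and $\cB'f=\varphi*f$. In both cases $F_k=\cB'f_k$,
\[
 \langle\cB h,f\rangle=\langle h,\cB'f\rangle
\]
by Fubini's theorem, and $\cB x^j$ is a polynomial with leading term $x^j/b_j$. In particular,
\[
 \det[\langle x^j,f_k\rangle]=b_0\cdots b_{n-1}\det[\langle x^j,F_k\rangle].
\]
We condition on $M$ or $X$ and use Lemma \ref{lem:identity}. Then we average using Lemma \ref{lem:recognize}:
\[
 \E\,\Phi_g(B)=b_0\cdots b_{n-1}\,\frac{\det[\langle\cB g_j,f_k\rangle]}{\det[\langle x^j,f_k\rangle]}
 =\frac{\det[\langle g_j,F_k\rangle]}{\det[\langle x^j,F_k\rangle]} .
\]
By Lemma \ref{lem:recognize} again, the eigenvalues of $B$ follow the polynomial ensemble with functions $F_k$.

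\paragraph{Part (a)}
Formulas \eqref{eq:Psum} and \eqref{eq:Pprod} say that $Q_k=\cB'q_k$ and $\cB P_k=p_k$. For \eqref{eq:Pprod}, this is because the contour integral sends $x^j$ to $b_jx^j$. For \eqref{eq:Psum}, let $\xi$ and $\xi'$ be independent standard normal variables. Moving the contour to $\Re s=x$ gives $P_k(x)=\E\,p_k(x+i\xi)$. Hence $\cW P_k(x)=\E\,p_k(x+\xi'+i\xi)=p_k(x)$, because the law of $\xi'+i\xi$ is invariant under rotation. In both cases $P_k$ has degree $k$, $Q_k$ lies in the span of $F_0,\dots,F_{n-1}$, and
\[
 \langle P_j,Q_k\rangle=\langle\cB P_j,q_k\rangle=\langle p_j,q_k\rangle=\delta_{j,k}.
\]

\paragraph{Parts (b) and (c)}
Substituting the integrals of part (a) in the finite sum $\sum_kP_k(x)Q_k(y)$ gives (b). The polynomial $P_n$ has leading coefficient $b_n$, and $\langle P_n,F_k\rangle=\langle p_n,f_k\rangle=0$ for $k<n$. This gives (c). \qed

\section{Proof of Theorem \ref{thm:trunc}}\label{sec:trunc}

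\subsection{Necessity of \eqref{eq:condition}}\label{sec:necessity}

The truncation $S_l$ is an isometry followed by the deletion of $\mu_l$ coordinates. For $v\in\mathbb C^n$, require that every coordinate deleted in the computation of $S_r\cdots S_1v$ be zero. These are $d$ linear conditions, so $\|Sv\|=\|v\|$ on a subspace of dimension at least $n-d$. Since $I-S^*S\ge0$, we have $S^*Sv=v$ on that subspace.

If $n>d$, then $1$ is thus always a singular value, of multiplicity at least $n-d$. The one-point correlation measure has an atom, and the process is not determinantal.

\subsection{Sufficiency of \eqref{eq:condition}}

Assume $k<n\le d$, and define $Q_k$ by \eqref{eq:Qtrunc} on $(0,1)$ and by $0$ elsewhere. Since $k<\deg b$, the rational function $\binom sk/b(s)$ vanishes at infinity. It is therefore a linear combination of terms $(s+\alpha+1)^{-p-1}$ with integers $\alpha,p\ge0$. By the residue theorem, such a term contributes $y^\alpha(-\log y)^p/p!$ to $Q_k(y)$, and the $j$th moment of this function on $(0,1)$ is $(j+\alpha+1)^{-p-1}$. Hence
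\begin{equation}\label{eq:moments}
 \langle x^j,Q_k\rangle=\binom jk\frac1{b_j},\qquad j=0,1,2,\dots
\end{equation}
Since $\cA x^j=x^j/b_j$, this says that
\begin{equation}\label{eq:Taylor}
 \langle h,Q_k\rangle=\frac1{k!}(\cA h)^{(k)}(1)
\end{equation}
for all polynomials $h$. Both sides are continuous in $h\in C^k[0,1]$, because $Q_k$ and $\varphi$ are integrable and supported on $[0,1]$. So \eqref{eq:Taylor} holds for test functions as well.

Now take $X=I$ in \eqref{eq:mult}. By \eqref{eq:PhiI} and \eqref{eq:Taylor},
\[
 \E\,\Phi_g(S^*S)=b_0\cdots b_{n-1}\det[\langle g_j,Q_k\rangle].
\]
By \eqref{eq:moments}, the matrix $[\langle x^j,Q_k\rangle]$ is triangular with determinant $(b_0\cdots b_{n-1})^{-1}$. Lemma \ref{lem:recognize} shows that the squared singular values of $S$ follow the polynomial ensemble with functions $Q_k$.

The two expressions in \eqref{eq:Ptrunc} agree by the residue theorem. They satisfy $\cA P_j=(x-1)^j$, so \eqref{eq:Taylor} gives $\langle P_j,Q_k\rangle=\delta_{j,k}$.

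\subsection{The correlation kernel}

By \eqref{eq:Ptrunc}, $P_k(x)$ is the $k$th forward difference of $t\mapsto b(t)x^t$ at $t=0$. So $\sum_{k<n}P_k(x)\binom sk$ is Newton's form of the polynomial in $s$ that interpolates this function at $0,1,\dots,n-1$. Lagrange's form of the same polynomial, written as a sum of residues, gives
\[
 \frac1{b(s)}\sum_{k=0}^{n-1}P_k(x)\binom sk=\frac1{2\pi i}\oint_\gamma\frac{R(s)}{R(t)}\,\frac{x^t}{s-t}\,dt,\qquad s\in C .
\]
Multiply by $y^{-s-1}/(2\pi i)$ and integrate over $C$. By \eqref{eq:Qtrunc} the left-hand side becomes $\sum_{k<n}P_k(x)Q_k(y)$, which proves \eqref{eq:K1}.

Finally, choose $C$ in $\Re s<-\frac12$ and $\gamma$ in $\Re t>-\frac12$, and insert $(s-t)^{-1}=-\int_0^1u^{t-s-1}du$ in \eqref{eq:K1}. The resulting triple integral converges absolutely for $0<y<1$, and changing the order of integration gives \eqref{eq:K2}. \qed

\end{document}
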